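\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{\mathbb Z}\def\N{\mathbb N}\def\R{\mathbb R}
\def\LL{\mathcal L}\def\A{\mathcal A}\def\D{\mathcal D}\def\M{\mathcal M}
\def\S{\mathcal S}\def\F{\mathcal F}\def\G{\mathcal G}\def\B{\mathcal B}
\def\T{\mathcal T}\def\NN{\mathcal N}\def\E{\mathsf E}\def\BB{\mathsf B}
\def\e{\epsilon}\def\ve{\varepsilon}\def\ph{\varphi}\def\vt{\vartheta}
\def\La{\Lambda}\def\la{\lambda}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\title{The Dirichlet problem for the asymmetric zero-range process:
critical dimension, variational formula and spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
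\maketitle

\begin{abstract}
We study the attractive zero-range process with drift on $\Z^d$, killed on an
increasing local pattern. The finite-volume principal eigenfunctions converge
exponentially fast, as measures, in every dimension. For every density and
pattern, the limit has a density if $d\ge4$ and is singular if $d\le3$; this
corrects the literature at $d=3$. A Donsker--Varadhan formula nevertheless
holds for all $d\ge2$, and a variant of it for $d=1$. The main tool is a
spectral gap for the killed semigroup on local functions, valid in all
dimensions.
\end{abstract}

{\em Running head}: Dirichlet problem for asymmetric zero range.

\section{Introduction}
This paper is about the principal eigenvalue and eigenfunction of the generator
$\LL$ of the asymmetric zero-range process on $\Z^d$, with Dirichlet condition
on an increasing local event $\A$. In this process a site holding $i$ particles
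emits one at rate $g(i)$, where $g$ is nondecreasing, and the particle takes a
step of a random walk with nonzero drift. The basic pattern is
$\A=\{\sum_{x\in\S}\eta(x)>L\}$, with $\S$ finite. Precise hypotheses are in
Section~\ref{s:not}.

Let $\nu=\nu_\rho$ be the product invariant measure of density $\rho$, let
$\<\cdot,\cdot\>$ be the scalar product of $L^2(\nu)$, and let $\tau$ be the
hitting time of $\A$. Put $\bar S_t\ph(\eta)=E_\eta[\ph(\eta_t);\tau>t]$ and
$\la=-\lim t^{-1}\log P_\nu(\tau>t)$. The Dirichlet problem is
\begin{equation}\label{eigen}
\bar S_tu=e^{-\la t}u\qquad\text{for all }t\ge0 .
\end{equation}
Write $A_x\ph(\eta)=\ph(\eta+\delta_x)$, and let $\e_x$ be the probability that
the walk started at $x$ visits $\S$. The natural class for $u$ is the cone $\D$
of integrable $\ph\ge0$ with
\begin{equation}\label{cone}
(1-\e_x)\ph\le A_x\ph\le\ph\qquad\text{for all }x .
\end{equation}
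A star refers to the time-reversed process.

We recall what is known. Asselah and Castell \cite{AC} constructed
quasi-stationary measures and, for $d\ge3$, a solution of (\ref{eigen}).
Asselah \cite{A} introduced the process in $\La_N=[-N,N]^d$ with reservoirs,
with principal eigenvalue $\la_N$ and normalized eigenfunction $u_N\in\D$. For
$d\ge3$ he states that $\la_N\to\la$, that $u_N$ converges weakly in $L^2$ to
the only normalized solution in $\D$, that $\la$ is given by a
Donsker--Varadhan formula, and that $e^{\la t}P_\nu(\tau>t)$ has a Ces\`aro
limit. Asselah and Ferrari \cite{AF2} obtained exponential rates for
independent walks at small density, again for $d\ge3$. For symmetric exclusion
in $d\ge5$, see \cite{AF1,AD}.

In \cite{A,AC,AF2} the condition $d\ge3$ is there to ensure
$\sum_x\e_x^2<\infty$. However, this series converges only for $d\ge4$
(Lemma~\ref{l:rw}). Our first result shows that the eigenfunction has the same
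threshold, whatever the pattern. Let $\widehat\D$ be the set of probability
measures whose marginal on each box has a $\nu$-density in $\D$.

\begin{theorem}\label{t:eig}
Let $d\ge1$. Exactly one $\mu^*\in\widehat\D$ is quasi-stationary for the
reversed process. There is $c>0$ such that, for every cylinder $\zeta$,
\[
0\le\la_N-\la\le Ce^{-cN},\qquad
\Big|\int_\zeta u_N\,d\nu-\mu^*(\zeta)\Big|\le C_\zeta e^{-cN}.
\]
\begin{itemize}
\item[(i)] If $d\ge4$, then $d\mu^*=u\,d\nu$ and $u_N\to u$ in $L^p(\nu)$ for
all $p<\infty$. The solutions of (\ref{eigen}) in $\bigcup_{p>1}L^p(\nu)$ are
the multiples of $u$.
\item[(ii)] If $d\le3$, then $\mu^*$ is singular with respect to $\nu$, and
(\ref{eigen}) has no nonzero solution in $\D$.
\end{itemize}
\end{theorem}

Thus Theorems 1.2 and 1.4 of \cite{A} fail for $d=3$. One case is easily
checked: for independent walks and $\A=\{\eta(0)\ge1\}$, the measure $\mu^*$ is
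a product of Poisson laws of means $\rho(1-\e_x)$ \cite[(1.18)]{AF2}, and
Kakutani's criterion applies.

The variational formula survives the loss of the eigenfunction. Let $\M$ be the
set of probability measures on $\A^c$ whose density $f$ on each box satisfies
$(1-\e_x-\e_x^*)f\le A_xf\le f$. This is the class of \cite{A}, without absolute
continuity. Let $\T$ be the set of local $\ph\in\D$ that vanish on $\A$ and are
bounded away from $0$ on $\A^c$.

\begin{theorem}\label{t:dv}
If $d\ge2$, then
\begin{equation}\label{dv}
-\la=\max_{\pi\in\M}\inf_{\ph\in\T}\int\frac{\LL\ph}{\ph}\,d\pi
=\inf_{\ph\in\T}\sup_{\pi\in\M}\int\frac{\LL\ph}{\ph}\,d\pi .
\end{equation}
This is false in general for $d=1$. For every $d\ge1$,
\begin{equation}\label{cw}
-\la=\inf_{\ph\in\T}\sup_f\frac{\<f,\LL\ph\>}{\<f,\ph\>},
\end{equation}
where $f$ ranges over the nonzero local elements of $\D^*$ vanishing on $\A$.
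\end{theorem}

Theorem~\ref{t:eig} rests on a spectral gap. For a finite set $\La$, let
$\B_\La$ consist of the products $a\ph^+$, where $|a|\le1$ depends only on the
sites of $\La$, and $\ph^+\in\D$ is local, with any support, and has mean $1$.
Define $\B^*_\La$ likewise from $\D^*$.

\begin{theorem}\label{t:gap}
Let $d\ge1$. There are $\delta>0$, $c_\rho\in(0,1]$, $\mu\in\widehat\D^*$ and
$\mu^*\in\widehat\D$ such that, for all finite $\La$, $f\in\B_\La^*$,
$\ph\in\B_\La$ and $t\ge0$,
\begin{equation}\label{gap}
\big|e^{\la t}\<f,\bar S_t\ph\>-c_\rho\,\mu^*(f)\,\mu(\ph)\big|\le C_\La e^{-\delta t}.
\end{equation}
In particular $P_\nu(\tau>t)=c_\rho e^{-\la t}+O(e^{-(\la+\delta)t})$. When
$d\ge4$, $c_\rho=1/\<u,u^*\>$.
\end{theorem}

The function $g$ may be bounded, in which case large piles can hold a
perturbation for a long time. We do not obtain an explicit value of $\delta$.

Here is the idea. Although $\e$ need not be square summable, $\e\wedge\e^*$
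decays exponentially: the future at $\S$ depends on upstream sites, and the past
on downstream sites. At regular times we insert a finite-rank projection, and
split its complement into terms attached to the faces of a box and a term for
large piles. In a long product of such terms one type occurs often. So it is
enough to control one half-space at a time, in one direction of time. This is
done in Section~\ref{s:half}, and Theorem~\ref{t:gap} follows in
Section~\ref{s:gap}. For singularity, the conditioned process has a deficit of
current, which is the same through all hyperplanes transverse to the drift. We
show in Section~\ref{s:eig} that it is not zero. It is carried by a parabolic
wake, where it can be detected if $d\le3$. Theorem~\ref{t:dv} is proved in
Section~\ref{s:dv}.

The bound (\ref{cone}) and the resulting $L^p$ estimates come from \cite{AC},
and Lemma~\ref{l:fin}(ii) is a quantitative form of an argument of \cite{A}.
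Weighted sums of conditional variances were used for the symmetric process in
\cite{JLQY}. Treating the two directions separately is in the spirit of
anisotropic spaces for hyperbolic maps \cite{GL}.

\section{Notations and preliminaries}\label{s:not}
\subsection{The zero-range process}
The kernel $p(x,y)=p(0,y-x)$ is a transition probability of finite range with
$p(0,0)=0$. Its support generates the group $\Z^d$, and $v=\sum_yyp(0,y)\ne0$.
The function $g$ is nondecreasing, with $g(0)=0$, $g(1)=1$ and
$\Delta=\sup_i(g(i+1)-g(i))<\infty$. For $0\le z<\sup g$, let $\theta_z$ be the
law on $\N$ proportional to $z^i/(g(1)\cdots g(i))$. The marginal of $\nu$ is
$\theta=\theta_\gamma$, of mean $\rho>0$. With $g_x=g(\eta(x))$ and
$\eta^{xy}=\eta-\delta_x+\delta_y$,
\[
\LL\ph(\eta)=\sum_{x,y}p(x,y)\,g_x\,(\ph(\eta^{xy})-\ph(\eta)).
\]
The process exists, is attractive and preserves $\nu$, and its time reversal is
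the process with kernel $p^*(x,y)=p(y,x)$ \cite{An,S}. Every statement below
therefore has a starred version. Put $\nabla_x=A_x-1$. We have
$\nu(g_x\psi)=\gamma\nu(A_x\psi)$, and so
\begin{equation}\label{form}
\<f,\LL\ph\>=\gamma\sum_{x,y}p(x,y)\<A_xf,A_y\ph-A_x\ph\>.
\end{equation}

The pattern $\A$ is increasing, nonempty, does not contain the empty
configuration, and depends only on the sites of a finite set $\S$, which we are
free to enlarge. Constants $c,C$ depend only on $p,g,\rho,\A,\S$.

The process started from $\eta+\delta_x$ is realized as $\eta_s+\delta_{X_s}$.
The second-class particle $X$ follows a $p$-walk from $x$. It takes its $i$-th
step when the integral of $g(\eta_s(X_s)+1)-g(\eta_s(X_s))$ since the previous
step reaches $\mathsf e_i$. The walk, the mean-one exponential variables
$\mathsf e_i$ and $(\eta_s)$ are independent. The rate of $X$ is at most
$\Delta$, and equals $1$ when $\eta_s(X_s)=0$.

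\subsection{Random walk estimates}
Fix linearly independent integer linear forms $\ell_1,\dots,\ell_d$ with
$\ell_i(v)>0$; for $d=1$ take $\ell_1(x)=\pm x$. We write $\ell$ for any one of
them. Let the integer $R$ bound $|y|$ and $|\ell(y)|$ when $p(0,y)>0$. Fix
$\vt>0$ and $\omega<1$ with $\sum_yp(0,y)e^{-\vt\ell(y)}\le\omega$. The next
lemma is proved in the Appendix.

\begin{lemma}\label{l:rw}
(i) $\sum_x(\e_xe^{\vt\ell(x)}+\e^*_xe^{-\vt\ell(x)})<\infty$, and
$\e_x\wedge\e_x^*\le Ce^{-c|x|}$ with $c$ independent of $\S$.
(ii) $\sup_j\sum_{\ell(x)=j}(\e_x+\e_x^*)<\infty$.
(iii) If $d\ge2$, then $\e_x+\e_x^*\to0$ as $|x|\to\infty$.
(iv) $\sum_x\e_x^2<\infty$ if and only if $d\ge4$.
\end{lemma}

\subsection{Function spaces}
Let $\E_V$ be the conditional expectation under $\nu$ given the sites of $V$.
For $V=\La_N$ we write $\E_N$, and $\F_N$ for the $\sigma$-field. Put
\[
O_V\psi(\eta)=\psi(\eta1_{V^c}),\qquad
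\partial_x\psi(\eta)=1_{\eta(x)\ge1}(\psi(\eta)-\psi(\eta-\delta_x)).
\]
A decreasing $\F_N$-measurable $\ph\ge0$ is bounded by
$\theta(0)^{-|\La_N|}\nu(\ph)$. For decreasing $k\ge0$ we have the Hardy and
Poincar\'e inequalities (see the Appendix)
\begin{equation}\label{hardy}
\<k,(\psi-O_{\{x\}}\psi)^2\>\le C\<k,(\partial_x\psi)^2\>,\qquad
\|\psi-\E_V\psi\|_2^2\le C\sum_{x\notin V}\|\nabla_x\psi\|_2^2 .
\end{equation}
If moreover $\ph\ge0$ is local and $A_x\ph\ge(1-q_x)\ph$ for $x\in V$, with
$q_x\in[0,1]$, then
\begin{equation}\label{empty}
\<k,O_V\ph\>\le\exp\Big(C\sum_{x\in V}q_x\Big)\<k,\ph\>.
\end{equation}
Indeed $\ph\ge O_V\ph\prod_V(1-q_x)^{\eta(x)}$. Apply FKG in the coordinates of
$V$, and use $\sum_i\theta(i)(1-q)^i\ge\max(\theta(0),1-\rho q)\ge e^{-Cq}$.

\begin{lemma}\label{l:cone}
The cone $\D$ is preserved by $\E_V$, by multiplication by $1_{\A^c}$ and by
$\bar S_t$. For bounded $f\in\D^*$ and $\ph\in\D$,
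\begin{equation}\label{fact}
\E_Vf\,\E_V\ph\le\E_V(f\ph)\le
\exp\Big(C\sum_{x\notin V}\e_x\wedge\e_x^*\Big)\E_Vf\,\E_V\ph .
\end{equation}
\end{lemma}
We denote by $C_0<\infty$ the constant in (\ref{fact}) for $V=\emptyset$.

\begin{proof}
The first two operations are immediate, as $\e=1$ on $\S$. By attractiveness
$\bar S_t\ph$ is decreasing. If $H$ is the hitting time of $\S$ by $X$, then
$A_x\bar S_t\ph\ge E[\ph(\eta_t)(1-\e_{X_{t\wedge H}});\tau>t]$. Given
$(\eta_s)$, the process $\e_{X_{s\wedge H}}$ is a martingale, so
$\bar S_t\ph\in\D$.

The lower bound in (\ref{fact}) is FKG. For the upper bound we may assume, by
martingale convergence, that $f,\ph$ are local, and integrate one site at a
time. If $\e_x\le\e_x^*$, integration in $\eta(x)$ gives
$\int f\ph\le O_{\{x\}}\ph\int f\le e^{C\e_x}\int\ph\int f$. Otherwise exchange
the roles of $f$ and $\ph$.
\end{proof}

\section{From finite domains to $\Z^d$}
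\subsection{Dynamics on $\La_N$}
On $\F_N$-measurable functions let $\LL_N=\E_N\LL$. Particles leaving $\La_N$
are deleted, and particles are created at $y$ at rate
$\gamma\sum_{x\notin\La_N}p(x,y)$. The measure $\nu$ is invariant,
(\ref{form}) holds for $\LL_N$ and $\F_N$-measurable functions, and
\begin{equation}\label{bdry}
(\LL-\LL_N)\ph=\sum_{x\notin\La_N,\,y\in\La_N}p(x,y)(g_x-\gamma)\nabla_y\ph .
\end{equation}
The killed semigroup $\bar S_t^N$ preserves $\D$, by the proof of
Lemma~\ref{l:cone}. The rates grow at most linearly and $\theta$ has an
exponential tail, which justifies our differentiations in finite volume.

Start from a law stochastically smaller than $\nu$. The finite and infinite
processes both dominate the process in $\La_N$ without creation. The excess
particles enter at mean rate at most $\gamma$ per boundary site, and each jumps
at rate at most $\Delta$. Hence the probability that the two processes differ on
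a given finite set before a given time tends to $0$ as $N\to\infty$, uniformly
in the initial law. We call this {\em locality}. It implies
$\bar S^N_t\E_N\to\bar S_t$ strongly in $L^2(\nu)$; compare
\cite[Lemma 3.1]{A}.

\begin{lemma}\label{l:fin}
Let $Z(t)=P_\nu(\tau>t)$, $f\in\D^*$ and $\ph\in\D$.
\begin{itemize}
\item[(i)] We have $C_0^{-1}\le e^{\la t}Z(t)\le1$ and
$Z(t)\nu(f)\nu(\ph)\le\<f,\bar S_t\ph\>\le C_0^2Z(t)\nu(f)\nu(\ph)$.
The same holds in $\La_N$, with $\la_N$ in place of $\la$.
\item[(ii)] Let $\ve_N=\gamma\sum_{x\notin\La_N}\e_x\e_x^*\le Ce^{-cN}$. If
$f,\ph$ are $\F_N$-measurable, then
\[
\<f,\bar S_t^N\ph\>\le\<f,\bar S_t\ph\>\le e^{t\ve_N}\<f,\bar S^N_t\ph\>.
\]
In particular $0\le\la_N-\la\le\ve_N$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Apply (\ref{fact}) to $\<f,\bar S_t\ph\>$, and then to
$\nu(\bar S_t\ph)=\<\bar S_t^*1,\ph\>$; unbounded functions are treated by
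truncation. In the same way $Z(t)Z(s)\le Z(t+s)\le C_0Z(t)Z(s)$, and $Z>0$ since
$Z(0+)=\nu(\A^c)>0$. Apply Fekete's lemma to $Z$ and to $C_0Z$.

(ii) For any local $f\in\D^*$, (\ref{bdry}) gives
\begin{equation}\label{bdry2}
\<f,(\LL-\LL_N)\ph\>=\gamma\sum_{x\notin\La_N,\,y}p(x,y)\<\nabla_xf,\nabla_y\ph\>
\in[0,\ve_N\<f,\ph\>],
\end{equation}
because $\sum_yp(x,y)\e_y\le\e_x$. So for $N'>N$ the logarithmic derivative of
$s\mapsto\<\bar S_s^{N'*}f,\bar S^N_{t-s}\ph\>$ lies in $[0,\ve_N]$. Integrate
and let $N'\to\infty$.
\end{proof}

The $\F_N$-measurable elements of $\D$ of mean $1$ form a compact convex subset
of $L^1$. By Schauder's theorem, $\ph\mapsto\bar S^N_t\ph/\nu(\bar S^N_t\ph)$ has
fixed points. For $t=2^{-j}$ the sets of fixed points are compact and nested, so
there is a common one, $u_N$. By Lemma~\ref{l:fin}(i) its eigenvalue is $\la_N$.
Our results hold for any choice of $u_N$.

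\subsection{A ratio limit}
Put $T_t=e^{\la t}\bar S_t$.

\begin{lemma}\label{l:ratio}
For bounded local $f,\ph$ and $s\in\R$, we have
$\<f,(T_{t+s}-T_t)\ph\>\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
By FKG, for increasing $\psi\ge0$,
\begin{equation}\label{tight}
\<1,T_t\psi\>\le\nu(\psi),\qquad\<\psi,T_t1\>\le\nu(\psi).
\end{equation}
So large occupation numbers can be discarded uniformly in $t$. By linearity we
may then take $f,\ph$ to be indicators of nonempty decreasing local events.
After enlarging $\S$ they belong to $\D^*$ and $\D$, so that
$L(t)=\log\<f,T_t\ph\>$ is bounded.

Let $N=\lceil\log^2t\rceil$. Let $\tilde E$ be the expectation for the
stationary process in $\La_N$, weighted by $f(\eta_0)\ph(\eta_t)1_{\tau>t}$ and
normalized. Let $J$ be the number of transitions in $[0,t]$, and $I$ the time
integral of the total rate. The one-time marginals have decreasing densities,
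so $\tilde EI\le CN^dt$. Multiplying all rates by $e^a$ and using Jensen's
inequality,
\[
\log\frac{\<f,\bar S^N_{e^at}\ph\>}{\<f,\bar S^N_t\ph\>}
=\log\tilde Ee^{aJ-(e^a-1)I}\ge a\tilde E(J-I)-a^2\tilde EI,\qquad|a|\le1 .
\]
By Lemma~\ref{l:fin}(ii), there is therefore a number $b_t$ such that
$L(e^at)-L(t)\ge ab_t-CN^dta^2-o(1)$, uniformly in $|a|\le1$. The choices
$a=\pm t^{-2/3}$ give $|b_t|=O(t^{2/3})$. The choice $a=\log(1+s/t)$ now gives
$\liminf(L(t+s)-L(t))\ge0$. This holds for both $s$ and $-s$, so the limit is
$0$.
\end{proof}

\subsection{Sites are often empty}
Consider the stationary process in $\La_N$ on $[0,t]$. At finitely many
deterministic times we allow a deterministic set of sites to be resampled from
$\nu$. Let $W=f(\eta_0)\ph(\eta_t)1_{\tau>t}$, with $f,\ph\ge0$ decreasing.

\begin{lemma}\label{l:tilt}
There are $a,b,c\in(0,1]$, depending only on $p,g,\rho$, with the following
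property. Let $o$ be a site and $I\subset[0,t]$ a finite union of intervals, and
put
\[
Y=\int_I1_{\eta_s(o)=0}\,ds-b\,\#\{\text{jumps from $o$ during $I$}\}.
\]
Then $E[We^{-aY}]\le e^{-c|I|}E[W]$.
\end{lemma}
\begin{proof}
The number of visits of a walk to $o$ is dominated by a geometric variable $V$.
Since $\theta$ has an exponential tail, $Ee^{2a|Y|}<\infty$ for $a$ below a
fixed threshold. For $\alpha\in[0,a]$, let $P^\alpha$ be the law weighted by
$We^{-\alpha Y}$. Its marginal at time $s$ is proportional to $f_s\ph_s\,d\nu$,
where $f_s$ and $\ph_s$ are the conditional expectations, given $\eta_s$, of the
past and future factors of the weight.

Add a second-class particle at time $s$, deleting it if its site is resampled.
This does not increase $W$. A visit to $o$ with exponential variable
$\mathsf e_i$ lowers $Y$ by at most $\mathsf e_i+1$. Hence
$A_x\ph_s\le\kappa\ph_s$, where $\kappa=E[(e^a/(1-a))^V]$. By time reversal,
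$A_xf_s\le\kappa f_s$. Choose $a$ so small that $z=\kappa^2\gamma<\sup g$. Then
$P^\alpha(\eta_s(o)=0)\ge\theta_z(0)$. The intensity of jumps from $o$ at
$s\in I$ is
\[
e^{\alpha b}\gamma\sum_yp(o,y)\frac{\<A_of_s,A_y\ph_s\>}{\<f_s,\ph_s\>}\le ez .
\]
Choose $b$ with $ezb\le\theta_z(0)/2$. Then
$\frac{d}{d\alpha}\log E[We^{-\alpha Y}]=-E^\alpha Y\le-\theta_z(0)|I|/2$, and
we integrate over $[0,a]$.
\end{proof}

\begin{corollary}\label{c:esc}
Let $\hat P_t=P_\nu(\,\cdot\,|\,\tau>t)$. For every site $o$ and interval
$I\subset[0,t]$,
\[
\hat E_t\exp\Big(-\int_I1_{\eta_s(o)=0}\,ds\Big)\le e^{-c|I|}.
\]
Given its walk, a second-class particle added at time $s\le t-ML$ makes fewer
than $M$ steps before time $s+ML$ with $\hat P_t$-probability at most
$M^2e^{-cL}$.
\end{corollary}
\begin{proof}
The first bound follows from Lemma~\ref{l:tilt} and locality. In the second
event, the particle stays at one of $M$ given sites throughout one of $M$ given
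intervals of length $L$.
\end{proof}

\section{A half-space estimate}\label{s:half}
We work in $\La_N$, and no constant depends on $N$. Fix $\ell$ and a large
integer $n$. Let $\G_j$ be generated by the sites of $\{\ell\le j\}$, and let
$\Pi_j=\E_{\{\ell\le j\}}$. In this section all functions are bounded and vanish
on $\A$, and quotients are set to $0$ there.

Let $\tilde S_t$ be the killed semigroup of the process in
$\La_N\cap\{\ell\le n-R\}$, where particles jumping to $\{\ell>n-R\}$ are
deleted and none arrives from there. It preserves $\D$. For $0\le t\le r$ let
\[
f_t=\bar S_t^{N*}f_0,\qquad k_t=\bar S^{N*}_tk_0,\qquad h_t=\tilde S_{r-t}h_r .
\]
We assume that $|f_0|\le k_0\in\D^*$, that $h_r\in\D$ is $\G_{n-R}$-measurable,
and that $k_0,h_r>0$ on $\A^c$. The missing arrivals can only decrease $h$, so
\begin{equation}\label{super}
(\partial_t+\LL_N)h_t\le0\ \text{ on }\A^c,\qquad
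0\ge\frac d{dt}\<k_t,h_t\>\ge-\gamma\sum_{\ell(x)>n-R}\e_x\,\<k_t,h_t\>.
\end{equation}
Put $\|\psi\|_t^2=\<k_t,\psi^2/h_t\>$. For $j\ge n$ put
$F_j=\Pi_jf_t/\Pi_jk_t$ and
\begin{equation}\label{psi}
\Psi_j(t)=\int F_j^2k_th_t\,d\nu
=\max\{\<f_t,\psi\>^2:\ \psi\text{ is $\G_j$-measurable},\ \|\psi\|_t\le1\}.
\end{equation}
The maximum is attained at a multiple of $F_jh_t$. Finally, let
\[
w_j=e^{-\beta(j-n)},\qquad \NN(t)^2=\NN_\beta(t)^2=\sum_{j\ge n}w_j\Psi_j(t).
\]

\begin{proposition}\label{p:half}
There are $\beta\in(0,\vt)$, $C_1$ and a sequence $\kappa_n\to0$ such that, for
$n$ large and $r\ge n$, we have $\NN(r)\le C_1\NN(0)$. If $\Pi_{2n}f_0=0$, then
$\NN(r)\le\kappa_n\NN(0)$.
\end{proposition}

\subsection{Proof for $d\ge2$}
We use that $\sigma_n=\sup_{l>n}\sum_{\ell(x)=l}(\e_x^*)^2$ tends to $0$, by
Lemma~\ref{l:rw}(ii) and (iii). We drop $t$, write $\psi^x=A_x\psi$, and put
\[
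\xi_{x,j}=\Pi_j(f^x-F_jk^x),\qquad D_{x,j}=\int\frac{h\,\xi_{x,j}^2}{\Pi_jk^x}\,d\nu .
\]
If $\ell(x)\le j$, then $D_{x,j}=\int hk^x(\nabla_xF_j)^2d\nu$.

\medskip\noindent{\bf Step 1.} With $F=F_j$, (\ref{super}) gives
\[
\dot\Psi_j\le\<f,\LL_N(2Fh)\>-\<k,\LL_N(F^2h)\>-\<F^2k,\LL_Nh\>.
\]
By (\ref{form}), the right side equals
\[
\gamma\sum_{x,y}p(x,y)\int\Big[-k^xh^y(F^y-F^x)^2+2(f-Fk)^x(F^yh^y-F^xh^x)\Big]d\nu .
\]
If $\ell(x)\le j$, the second term integrates to $0$. If $\ell(x),\ell(y)>j$,
both terms vanish. If the jump crosses level $j$, then $h^x=h^y=h$. When
$\ell(y)\le j<\ell(x)$, the integral is
$\int h[-\Pi_jk^x(\nabla_yF)^2+2\xi_{x,j}\nabla_yF]d\nu\le D_{x,j}$. Therefore
\begin{equation}\label{flux}
\dot\Psi_j\le\gamma\sum_{x,y}p(x,y)
\big(1_{\ell(y)\le j<\ell(x)}-1_{\ell(x)\le j<\ell(y)}\big)D_{x,j}.
\end{equation}

\noindent{\bf Step 2.} For $n\le i<j$ we have $\Pi_i[(F_j-F_i)k]=0$. Hence
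\[
\xi_{x,i}=\Pi_i\xi_{x,j}+\Pi_i[(F_j-F_i)\nabla_xk],\qquad
\Psi_j-\Psi_i=\int(F_j-F_i)^2kh\,d\nu .
\]
For $\ell(x)>n$ we have $|\nabla_xk|\le\e_x^*k\le k/2$. The conditional
Cauchy--Schwarz inequality gives, for any $\ve>0$,
\begin{equation}\label{mono}
D_{x,i}\le(1+\ve)D_{x,j}+C_\ve(\e_x^*)^2(\Psi_j-\Psi_i).
\end{equation}
Multiply (\ref{flux}) by $w_j$ and sum over $j\ge n$. Sites with $\ell(x)\le n$
give nonpositive terms. For $l=\ell(x)>n$, the positive terms have $j<l$ and the
negative ones have $j\ge l$, so (\ref{mono}) compares all of them with
$D_{x,l}$. With $v_\pm=\sum_yp(0,y)\ell(y)_\pm$, the resulting coefficient of
$\gamma w_lD_{x,l}$ is at most
\[
(1+\ve)e^{\beta R}v_--(1+\ve)^{-1}e^{-\beta R}v_+\le-\ell(v)/2,
\]
if $\ve$ is small and $\beta\le\beta_0$, for some $\beta_0\in(0,\vt)$. Writing
$\Sigma=\sum_{j>n}w_j(\Psi_j-\Psi_{j-1})$, we obtain
\begin{equation}\label{diss}
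\frac d{dt}\NN^2\le-c\sum_{\ell(x)>n}w_{\ell(x)}D_{x,\ell(x)}+C\sigma_n\Sigma .
\end{equation}

\noindent{\bf Step 3.} For $l>n$ let $\psi=(F_l-a)\sqrt{h\Pi_lk}$, where the
$\G_{l-1}$-measurable function $a$ is chosen so that $\Pi_{l-1}\psi=0$. Since
$|\nabla_x\sqrt{\Pi_lk}|\le\e_x^*\sqrt{\Pi_lk}$, (\ref{hardy}) gives
\[
\nu(\psi^2)\le C\sum_{\ell(x)=l}D_{x,l}+C\sigma_n\nu(\psi^2).
\]
Also $\Psi_l-\Psi_{l-1}\le\nu(\psi^2)$, since $a=F_{l-1}$ would minimize the
right side. For large $n$, (\ref{diss}) thus becomes
\[
\frac d{dt}\NN^2\le-c\Sigma=-c\big((1-e^{-\beta})\NN^2-\Psi_n\big).
\]
In particular $\NN_\beta$ is nonincreasing for every $\beta\le\beta_0$. Take
$\beta=\beta_0/2$. If $\Pi_{2n}f_0=0$, then
$\Psi_n(t)\le\NN_{2\beta}(0)^2\le e^{-\beta n}\NN_\beta(0)^2$. Gronwall's lemma
gives $\NN(r)^2\le(e^{-cr}+Ce^{-\beta n})\NN(0)^2$.\qed

\subsection{Proof for $d=1$}
Now $\e^*$ does not decay downstream, and we use the dual form in (\ref{psi}).
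We may assume $\ell(x)=x$. Fix $j\ge n$, $t\le r$, and a $\G_j$-measurable
$\psi_t$ with $\|\psi_t\|_t=1$ and $\psi_t/h_t$ bounded. For $s\le t$ put
\[
\psi_s=\bar S^N_{t-s}\psi_t,\qquad U_s=\bar S^N_{t-s}(\psi_t^2/h_t).
\]
Then $\<k_s,U_s\>=1$. By (\ref{super}), $\bar S^N_{t-s}h_t\le h_s$, so
$\psi_s^2\le h_sU_s$ and $\|\psi_s\|_s\le1$. Let $\mathrm d_i(s)$ be the
$\|\cdot\|_s$-distance from $\psi_s$ to the $\G_i$-measurable functions.

\medskip\noindent{\bf Step 1.} We show that, for $i\ge j$, $0\le l\le j-n$ and
$l'\ge1$,
\begin{equation}\label{dist}
\mathrm d_i(s)\le Ce^{-\vt(i-j)/2},\qquad
\mathrm d_{j-l}(s)\le C^{l+l'}\sum_{j-l<x\le j+l'}\|\partial_x\psi_s\|_s
+C^{l+1}e^{-\vt l'/2}.
\end{equation}
Add a second-class particle at $x>n$. Its walk visits $(-\infty,j]$ with
probability $q_x\le1\wedge e^{-\vt(x-j)}$, independently of the other particles.
Otherwise it affects neither $\psi_t$ nor $\tau$. Using Cauchy--Schwarz on the
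first event, and that $h_t$ is decreasing,
\begin{equation}\label{grad}
A_xU_s\ge(1-q_x)U_s,\qquad(\nabla_x\psi_s)^2\le2q_xh_s(U_s+A_xU_s).
\end{equation}
Since $k=k_s$ is decreasing, every $G\ge0$ satisfies
\begin{equation}\label{remove}
\<k,1_{\eta(x)\ge1}G(\eta-\delta_x)\>\le\gamma\<k,G\>,\qquad
\<k,O_VG\>\le\theta(0)^{-|V|}\<k,G\>.
\end{equation}
In particular $\|\partial_x\psi_s\|_s^2\le Cq_x$ for $x>n$.

Let $V\subset(j-l,\infty)$ and $x>n$, $x\notin V$. Recall that $h_s$ does not
depend on these sites. By (\ref{hardy}),
$\|O_V\psi_s-O_{V\cup\{x\}}\psi_s\|_s^2\le C\|O_V\partial_x\psi_s\|_s^2$. By
(\ref{remove}), this is at most $C^{|V|+1}\|\partial_x\psi_s\|_s^2$. By
(\ref{grad}), (\ref{remove}) and (\ref{empty}), it is also at most
$Cq_x\<k_s,O_VU_s\>\le C^{l+1}q_x$. Now empty the sites one at a time, from left
to right. Starting at $i+1$, the second bound with $l=0$ gives the first part of
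(\ref{dist}). Starting at $j-l+1$, use the first bound up to $j+l'$ and the
second one beyond.

\medskip\noindent{\bf Step 2.} We claim that, given $l$ and $\ve>0$, for $n$
large, $j\ge3n/2$ and $t\ge n$ there is $s\le t$ with
$\mathrm d_{j-l}(s)\le\ve$. Fix $l'$ so that the last term of (\ref{dist}) is
below $\ve/2$. It suffices to prove that, for $j-l<x\le j+l'$,
\begin{equation}\label{avg}
\frac1t\int_0^t\|\partial_x\psi_s\|_s\,ds\to0\quad\text{as }n\to\infty,
\text{ uniformly in all the data.}
\end{equation}
Put
\[
G_{y,u}(\eta)=1_{\eta(y)\ge1}\sum_zp(y,z)|\psi_u(\eta^{yz})-\psi_u(\eta)|,\qquad
D(u)^2=\sum_{y>n}\|G_{y,u}\|_u^2 .
\]
Let $F=\psi_u/h_u$. By (\ref{super}), $(\partial_u+\LL_N)(F^2h_u)(\eta)$ is at
least the sum, over the transitions $\eta\to\eta'$, of the rate times
$h_u(\eta')(F(\eta')-F(\eta))^2$. Hence $\frac d{du}\|\psi_u\|_u^2\ge D(u)^2$,
and $\int_0^tD(u)^2du\le1$.

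Run the process $\xi$ from time $s$, with $\xi_s(x)\ge1$, and tag a particle at
$x$ as {\em first} class. It jumps at rate $1$, and the other particles at its
site $X$ jump at total rate $g(\xi(X))-1$. Thus $X$ is an autonomous random
walk. The configuration $\zeta=\xi-\delta_X$ follows the zero-range rules,
except that its rate at $X$ is $g(\zeta(X)+1)-1$. This differs from
$g(\zeta(X))$ by at most $\Delta1_{\zeta(X)\ge1}$. So, until killing,
$\psi_u(\xi_u)$ is a martingale, and $\psi_u(\zeta_u)$ has a drift bounded by
$\Delta G_{X_u,u}(\zeta_u)$.

Let $J_u$ count the jumps of $X$ in $[s,u]$. Fix $M$, and take $n$ so large that
$j-l-MR>n$. While $J_u\le M$ we have $X_u>n$, so $\xi$ and $\zeta$ enter $\A$
together. Stop at $t\wedge\tau$, at the exit of $X$ from $\La_N$, or at its
$(M+1)$-th jump, whichever comes first. This gives
\begin{align*}
|\partial_x\psi_s|\le{}&E\big[|\partial_{X_t}\psi_t(\xi_t)|;J_t\le M,\tau>t\big]
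+\int_s^tE\big[|\partial_{X_u}\psi_u(\xi_u)|;J_u=M,\tau>u\big]du\\
&+\Delta\int_s^tE\big[G_{X_u,u}(\xi_u)+G_{X_u,u}(\xi_u-\delta_{X_u});
J_u\le M,\tau>u\big]du .
\end{align*}
Let $H=\{J_u=i,X_u=y\}$ with $i\le M$. Jumps from sites beyond $n$ do not change
$h$. Conditioning on $X$ and using (\ref{super}), we get
$E[h_u(\xi_u);H,\tau>u]\le P(H)h_s$. By Cauchy--Schwarz, for any $G$,
\[
\big\|E[G(\xi_u);H,\tau>u]\big\|_s\le P(H)^{1/2}\|G\|_u .
\]
We apply this to each term, together with (\ref{remove}),
$\|\partial_y\psi_u\|_u^2\le Cq_y$, and the bounds
\begin{gather*}
P(J_u\le M)\le C_Me^{-(u-s)/2},\qquad\int_s^\infty P(J_u=M)^{1/2}du\le CM,\\
\sum_y(p^M(x,y)q_y)^{1/2}\le\big((2MR+1)\,\omega^Me^{\vt l}\big)^{1/2}.
\end{gather*}
The result is
\[
\|\partial_x\psi_s\|_s\le C_Me^{-(t-s)/4}+CM^2\omega^{M/2}e^{\vt l/2}
+C_M\int_s^te^{-(u-s)/4}D(u)\,du .
\]
The average over $s$ is at most $CM^2\omega^{M/2}e^{\vt l/2}+C_Mt^{-1/2}$.
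Choosing $M$ and then $n$ large proves (\ref{avg}).

\medskip\noindent{\bf Step 3.} Take $\beta=\vt/2$ and
$a_j(t)=(w_j\Psi_j(t))^{1/2}$. Let $\psi_t$ be optimal in (\ref{psi}). We have
$\<f_t,\psi_t\>=\<f_s,\psi_s\>$. Expand $\psi_s$ along its
$\|\cdot\|_s$-orthogonal projections on the $\G_i$-measurable functions,
$i\ge j-l$. This yields
\begin{equation}\label{conv}
a_j(t)\le e^{-\vt l/4}a_{j-l}(s)+\sum_{i>j-l}\mathrm d_{i-1}(s)e^{\vt(i-j)/4}a_i(s).
\end{equation}
With $l=s=0$ we get, for all $t\le r$,
\[
a_j(t)\le\bar a_j:=C\sum_{i\ge j}e^{-\vt(i-j)/4}a_i(0).
\]
Young's inequality gives $\|\bar a\|_{\ell^2}\le C\NN(0)$, which is the first
assertion.

If $\Pi_{2n}f_0=0$, then $a_i(0)=0$ for $i\le2n$, so
$\sum_{j<3n/2}\bar a_j^2\le Ce^{-cn}\NN(0)^2$. For $j\ge3n/2$ use (\ref{conv})
with $t=r$ and the time $s$ of Step 2, and bound $a_i(s)$ by $\bar a_i$. Since
$\sum_{i\in\Z}(\ve\wedge Ce^{-\vt i/2})e^{\vt i/4}\le C\sqrt\ve$, we obtain
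$\NN(r)\le C(e^{-cn}+e^{-\vt l/4}+\sqrt\ve)\NN(0)$ for $n$ large. As $l$ and
$\ve$ are arbitrary, the proof is complete.\qed

\section{Spectral gap: Proof of Theorem~\ref{t:gap}}\label{s:gap}
\subsection{Removing a finite-rank part}
Let $H_1,\dots,H_{2d}$ be the half-spaces $\{\pm\ell_i\le2n\}$ and $B$ their
intersection, so that $|B|\le Cn^d$. Let $r=n^{d+2}$, and let $\chi$ be the
indicator of $\{\max_B\eta\le r/b\}$, with $b$ from Lemma~\ref{l:tilt}. The
projection $\Theta=\chi\E_B$ has finite rank. Its complement is
$Q=1-\Theta=\sum_{q=0}^{2d}Q_q$, where
\[
Q_0=(1-\chi)\E_B,\qquad Q_q=\E_{H_1\cap\dots\cap H_{q-1}}(1-\E_{H_q})\quad(q\ge1).
\]
These operators are self-adjoint. They are dominated by the positive operators
$Q_0^+=\E_B$ and $Q_q^+=\E_{H_1\cap\dots\cap H_{q-1}}(1+\E_{H_q})$.

\begin{lemma}\label{l:word}
Fix $n$ large enough. For $m\ge0$, $r_0,\dots,r_m\in[r,2r]$, $f\in\B^*_\La$ and
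$\ph\in\B_\La$,
\[
|\<f,T_{r_0}QT_{r_1}Q\cdots QT_{r_m}\ph\>|\le C_\La2^{-m}.
\]
\end{lemma}
\begin{proof}
Write $f=a^*f^+$, $\ph=a\ph^+$, $t=\sum r_i$ and $t_i=r_0+\dots+r_{i-1}$. By
locality it suffices to show that, for every word $q_1\dots q_m$ and all large
$N$,
\[
\mathcal W=\<f,\bar S^N_{r_0}Q_{q_1}\bar S^N_{r_1}\cdots Q_{q_m}\bar S^N_{r_m}\ph\>
\quad\text{satisfies}\quad|\mathcal W|\le C_\La(4d+2)^{-m}e^{-\la t}.
\]
Below, $C$ does not depend on $n$. Replace $f,\ph,Q_q$ by $f^+,\ph^+,Q_q^+$ and
call the result $\mathcal W^+$. The operators $Q_q^+$ preserve the cones and at
most double the mean. So Lemma~\ref{l:fin} gives
$\mathcal W^+\le C^{m+1}e^{-\la t}$.

\medskip\noindent{\bf Case 1: at least $m/n$ letters are $0$.}
The number $\mathcal W^+$ is a sum of expectations $E[W]$ as in
Lemma~\ref{l:tilt}. The same sum, with the factor
$\prod_{i:q_i=0}(1-\chi(\eta_{t_i}))$ inserted, bounds $|\mathcal W|$. If this
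factor is nonzero, there are $o\in B$ and a set $J$ of at least $m/(n|B|)$
indices such that $\eta_{t_i}(o)>r/b$ for $i\in J$. During each $[t_i,t_i+r)$,
$i\in J$, either $o$ is never empty or it emits more than $r/b$ particles. So
$Y\le0$ for $I=\bigcup_{i\in J}[t_i,t_i+r)$, and $|I|\ge cnm$. Summing
Lemma~\ref{l:tilt} over $(o,J)$ gives
\[
|\mathcal W|\le|B|\,2^me^{-cnm}C^{m+1}e^{-\la t},
\]
which is enough if $n$ is large.

\medskip\noindent{\bf Case 2: fewer than $m/n$ letters are $0$.}
Some letter $q\ge1$ occurs at least $m/4d$ times. Passing to the adjoint if
necessary, we may assume $H_q=\{\ell\le2n\}$ with $\ell(v)>0$. Put
$\ph^{(j)}=O_{\{\ell>j\}}\ph^+\in\D$. Define three functions of $s\in[0,t]$:
\begin{itemize}
\item $f_s$ evolves forward from $1_{\A^c}f$ by $\bar S^{N*}$, with $Q_{q_i}$
applied at time $t_i$;
\item $k_s$ evolves forward from $1_{\A^c}(1+f^+)$ by $\bar S^{N*}$ and the
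$Q^+_{q_i}$;
\item $h_s$ evolves backward from $h_t=1_{\A^c}(1+\ph^{(n-R)})$ by $\tilde S$
and the $Q_{q_i}^+$.
\end{itemize}
On each block we are in the setting of Section~\ref{s:half}. The product
$\<k_s,h_s\>$ does not jump at the $t_i$, and $\nu(h_t)\le C$ by (\ref{empty}).
Since $re^{-\vt n}\to0$, (\ref{super}), (\ref{fact}) and Lemma~\ref{l:fin} give
\begin{equation}\label{mass}
\<k_t,h_t\>\le\<k_0,h_0\>\le2^{m+1}\<k_t,h_t\>\le C^{m+1}e^{-\la t}.
\end{equation}

We follow $\NN$ through the times $t_i$. The operators $\E_V$ commute with
$\Pi_j$ and satisfy
$(\E_V\Pi_jf)^2/\E_V\Pi_jk\le\E_V[(\Pi_jf)^2/\Pi_jk]$. So if $\E_V$ is a summand
of $Q_{q_i}^+$, the value of $\Psi_j$ for $\E_Vf$ just after $t_i$ is at most its
value for $f$ just before. A nonzero letter therefore multiplies $\NN$ by at
most $2$. For the letter $0$, note that $\chi$ is $\G_{2n}$-measurable and that
$\Psi_j$ increases with $j$. Hence $\Psi_j(t_i+)\le\Psi_{j+n}(t_i-)$, and $\NN$
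is multiplied by at most $e^{\beta n/2}$. Together the letters $0$ cost at most
$e^{\beta m/2}$.

After each letter $q$ we have $\Pi_{2n}f_{t_i+}=0$. Also
$\NN(0)^2\le C\<k_0,h_0\>$. Proposition~\ref{p:half} now gives
\[
\NN(t)\le C^{m+1}\kappa_n^{m/4d}\<k_0,h_0\>^{1/2}.
\]

Finally, let $j_0=\max(n,\max_\La\ell)$, and write
$\ph=a\ph^{(j_0)}+\sum_{j>j_0}a(\ph^{(j)}-\ph^{(j-1)})$. The first term has
squared $\|\cdot\|_t$-norm at most $\<k_t,h_t\>$. On $\A^c$, the term of index
$j$ is bounded by $h_t\min(1,\sum_{\ell(x)=j}\e_x\eta(x))$. By FKG its squared
norm is at most $Ce^{-\vt j}\<k_t,h_t\>$. Since $\beta<\vt$, (\ref{psi}) and
(\ref{mass}) give
\[
|\mathcal W|=|\<f_t,\ph\>|\le C_\La\NN(t)\<k_t,h_t\>^{1/2}
\le C_\La C^{m+1}\kappa_n^{m/4d}e^{-\la t}.
\]
This is enough if $n$ is large.
\end{proof}

\subsection{Exponential convergence}
Let $T=T_r$, $s\in[r,2r]$, $b_m=\<f,T_sT^m\ph\>$ and $\mathsf R=(1-zQT)^{-1}$.
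For small $z$,
\[
\sum_{m\ge0}b_mz^m=\<f,T_s\mathsf R\ph\>
+z\big\<f,T_s\mathsf R\Theta\,(1-z\Theta T\mathsf R\Theta)^{-1}\,\Theta T\mathsf R\ph\big\>.
\]
The range of $\Theta$ is spanned by finitely many indicators of cylinders. By
Lemma~\ref{l:word}, all the matrix elements of $T_s\mathsf R$ and $T\mathsf R$
that occur here extend analytically to $|z|<2$, with uniform bounds on
$|z|\le3/2$. The determinant of $1-z\Theta T\mathsf R\Theta$ on the range of
$\Theta$ is analytic, equals $1$ at $0$, and does not involve $f,\ph,s$. Choose
$z_0\in(1,3/2)$ so that it has no zero in $1<|z|\le z_0$.

The sequence $b_m$ is bounded, by Lemma~\ref{l:fin}. So its generating function
has no pole in the open unit disc, and only finitely many simple poles $z_i$ on
the circle. Cauchy's formula gives $b_m=\sum_ic_iz_i^{-m}+O(C_\La z_0^{-m})$. By
Lemma~\ref{l:ratio}, $c_i=0$ unless $z_i=1$, and the remaining constant does not
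depend on $s$. We have proved that, for some $\delta>0$ and some positive
bilinear form $\BB$ on bounded local functions,
\[
|\<f,T_t\ph\>-\BB(f,\ph)|\le C_\La e^{-\delta t},\qquad f\in\B_\La^*,\ \ph\in\B_\La .
\]
Here $c_\rho:=\BB(1,1)\in[C_0^{-1},1]$. By (\ref{tight}), on functions of the
sites of $\La$ the form $\BB$ is a finite measure on $\N^\La\times\N^\La$.

\subsection{The limit has rank one}
Let $\ph^{[N]}$ and $f^{[N]}$ be the bounded pointwise limits of $\E_NT_t\ph$ and
$\E_NT_t^*f$ as $t\to\infty$.

If $\ph\ge0$, then $\ph^{[N]}$ is decreasing. Indeed, $\nu((\nabla_xT_t\ph)_+)$
is at most $\|\ph\|_\infty$ times the $\hat P_t$-probability that a second-class
particle started at $x$ lies in the support of $\ph$ at time $t$. This tends to
$0$ by transience and Corollary~\ref{c:esc}. The same holds for $f^{[N]}$.

Next,
\begin{equation}\label{idem}
\BB(f,\ph)=\lim_N\<f^{[N]},\ph^{[N]}\>=\lim_N\BB(f,\ph^{[N]}).
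\end{equation}
For decreasing $f,\ph\ge0$, enlarge $\S$, apply (\ref{fact}) with $V=\La_N$ to
$T_t^*f$ and $T_t\ph$, and let $t$ and then $N$ tend to infinity. By linearity,
(\ref{idem}) holds for constants and indicators of cylinders. Scheff\'e's lemma
on $\N^\La\times\N^\La$ gives the general case. By FKG, it follows that
\[
\BB(f,\ph)\ge\BB(f,1)\BB(1,\ph)\qquad\text{for all bounded local }f,\ph\ge0 .
\]

Given $\ph$, let $a$ be the largest number such that $\psi=\ph-a$ satisfies
$\BB(f,\psi)\ge0$ for all $f\ge0$. Then $\psi^{[N]}\ge0$, and for $f\ge0$,
\[
\BB(f,\psi)=\lim_N\BB(f,\psi^{[N]})\ge\BB(f,1)\BB(1,\psi).
\]
Maximality of $a$ forces $\BB(1,\psi)=0$, and hence $\BB(\cdot,\psi)=0$. Thus
$\BB(f,\ph)=c_\rho\mu^*(f)\mu(\ph)$, with $\mu=\BB(1,\cdot)/c_\rho$ and
$\mu^*=\BB(\cdot,1)/c_\rho$. By Lemma~\ref{l:cone}, $\mu\in\widehat\D^*$ and
$\mu^*\in\widehat\D$. This proves (\ref{gap}). The value of $c_\rho$ for $d\ge4$
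is found in Section~\ref{s:high}.\qed

\section{The eigenfunction: Proof of Theorem~\ref{t:eig}}\label{s:eig}
By time reversal we may argue with $\mu$ or with $\mu^*$, as convenient.

\subsection{Uniqueness and convergence}
By locality, $\mu(\bar S_s\ph)=\lim_t\nu(\bar S_{t+s}\ph)/Z(t)=e^{-\la s}\mu(\ph)$,
so $\mu$ is quasi-stationary. Let $\mu_0\in\widehat\D^*$ have density $f_N$ on
$\La_N$. Locality gives $\mu_0(\bar S_t\ph)=\lim_N\<f_N,\bar S_t\ph\>$, and FKG
gives $\mu^*(f_N)\ge1$. Since (\ref{gap}) is uniform in $N$,
\[
E_{\mu_0}[\ph(\eta_t)\,|\,\tau>t]=\mu(\ph)+O(e^{-\delta t})
\]
for bounded local $\ph$. Uniqueness follows.

The bound on $\la_N$ is in Lemma~\ref{l:fin}. Let $f$ be the indicator of a
decreasing local event. Use Lemma~\ref{l:fin}(ii), with $\S$ enlarged, and then
(\ref{gap}), both at time $t=N$:
\[
\<f,u_N\>=\<f,T_Nu_N\>+O(e^{-cN})=c_\rho\mu^*(f)\mu(u_N)+O(e^{-cN}).
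\]
Taking $f=1$ shows that $c_\rho\mu(u_N)=1+O(e^{-cN})$. The estimate for
cylinders follows by linearity.

\subsection{Dimensions $d\ge4$}\label{s:high}
For local $\ph\in\D$ and $q\ge1$, (\ref{hardy}) gives
\[
\|\ph^q-\E_M\ph^q\|_2^2\le Cq^2\sum_{x\notin\La_M}\e_x^2\;\|\ph^q\|_2^2 .
\]
Also $\E_M\ph^q\le C_M\nu(\ph^q)$. Taking $M$ large, we get
$\nu(\ph^{2q})\le C_q\nu(\ph^q)^2$. So the elements of $\D$ of mean $1$ are
bounded in every $L^p$, and $\|u_N-\E_Mu_N\|_2\to0$ as $M\to\infty$, uniformly in
$N$. For fixed $M$, the sequence $\E_Mu_N$ converges boundedly. Hence $u_N$
converges in every $L^p$ to a density $u$ of $\mu^*$, which solves
(\ref{eigen}). Likewise $d\mu=u^*d\nu$.

For bounded local $f$, the functions $T_t^*f$ are bounded in every $L^q$. By
(\ref{gap}) they converge weakly to $c_\rho\<f,u\>u^*$. If $\ph\in L^p$, $p>1$,
solves (\ref{eigen}), then
$\<f,\ph\>=\<T_t^*f,\ph\>\to c_\rho\<f,u\>\<u^*,\ph\>$. Thus
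$\ph=c_\rho\<u^*,\ph\>u$. Taking $\ph=u$ gives $c_\rho=1/\<u,u^*\>$.

\subsection{The current deficit}\label{s:def}
Here $d$ is arbitrary. For $0\le s\le t$ put $k=\bar S_s^*1$ and
$h=\bar S_{t-s}1$. Let $\mathrm{Av}$ denote the limit of
$(tZ(t))^{-1}\int_0^t(\cdot)\,ds$ along a sequence $t\to\infty$, chosen so that
the following limits exist:
\[
\alpha_y=\mathrm{Av}\<k,-\nabla_yh\>,\quad
\alpha_x^*=\mathrm{Av}\<-\nabla_xk,h\>,\quad
\alpha_{xy}=\mathrm{Av}\<\nabla_xk,\nabla_yh\>,\quad
\hat\pi=\mathrm{Av}(kh\,\nu).
\]
The last one is a weak limit of measures stochastically smaller than $\nu$, and
$\hat\pi\in\M$. We have $0\le\alpha_y\le\e_y$, $0\le\alpha_x^*\le\e_x^*$ and
$0\le\alpha_{xy}\le\e_x^*\e_y$. The number $\alpha_y$ is the limiting
$\hat P_t$-probability that a second-class particle, added at $y$ at a uniform
time, brings the configuration into $\A$ before time $t$.

Under $\hat P_t$, jumps from $x$ to $y$ have intensity
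$\gamma p(x,y)\<A_xk,A_yh\>/Z(t)$, and the mean occupation numbers are at most
$\rho$. Since $p$ is doubly stochastic, the flow
$p(x,y)(\alpha_x^*+\alpha_y-\alpha_{xy})$ is therefore divergence free. By
Lemma~\ref{l:rw}(ii) we may sum over a level set of $\ell$. It follows that
\begin{equation}\label{Phi}
\Phi=\sum_{x,y}p(x,y)(\alpha_x^*+\alpha_y-\alpha_{xy})
\big(1_{\ell(x)\le j<\ell(y)}-1_{\ell(y)\le j<\ell(x)}\big)
\end{equation}
does not depend on $j\in\Z$.

\begin{proposition}\label{p:Phi}
$\Phi>0$.
\end{proposition}
\begin{proof}
For $o\in\S$ let $\A_o=\{\eta:\eta+\delta_o\in\A\}\supset\A$. Let $\la_o\ge\la$ be
its decay rate, with $\la_o=\infty$ if $\A_o$ is the whole space.

\medskip\noindent{\bf Step 1.} We show that $\la_o>\la$ for some $o$. Suppose
not, and fix $o$. Let $V_s$ be the indicator that $\A_o$ is avoided during
$[s,s+1]$. By (\ref{gap}) and approximation by local functions,
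\[
|\<f,T_u\ph\>\<f',T_u\ph'\>-\<f,T_u\ph'\>\<f',T_u\ph\>|
\le Ce^{-\delta u}\nu(f)\nu(f')\nu(\ph)\nu(\ph')
\]
for bounded $f,f'\in\D^*$ and $\ph,\ph'\in\D$. Killing on $\A_o$ preserves the
cones. So the Markov property and Lemma~\ref{l:fin}(i) show that the covariance
of $V_s$ and $V_{s'}$ under $\hat P_t$ is $O(e^{-\delta|s-s'|})$. The time average
of $V_s$ thus has variance $O(1/t)$. As $\la_o=\la$, it equals $1$ with
probability at least $1/C_0$. Hence its mean tends to $1$.

An added particle can cause a visit to $\A$ only while it is at some $o\in\S$ and
$\eta\in\A_o$. By Corollary~\ref{c:esc}, the time it takes to leave $\S$ for good
is tight. We conclude that $\alpha_y=0$ for every $y$.

Choose $o_1,\dots,o_q\in\S$ with $\sum_i\delta_{o_i}\in\A$, and $z$ with
$p(0,z)>0$ and $\ell(z)>0$. Put $y_i=o_i-Mz$, with $M$ so large that
$\e^*_{y_i}\le1/2$. Let $A=A_{y_1}\cdots A_{y_{i-1}}$ and
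$G=\prod_{j<i}(g_{y_j}/\gamma)$. Integration by parts, Cauchy--Schwarz and FKG
give
\[
\<k,-A\nabla_{y_i}h\>\le2^q\<Gk,-\nabla_{y_i}h\>
\le2^q\big(\nu(G^2)Z(t)\<k,-\nabla_{y_i}h\>\big)^{1/2}.
\]
Summing over $i$, we get $\mathrm{Av}\<k,h-A_{y_1}\cdots A_{y_q}h\>=0$. That is,
$q$ particles added at $y_1,\dots,y_q$ cause a visit to $\A$ with vanishing
probability.

On the other hand, $qM$ prescribed jumps $x_j\to x_j+z$ bring these particles to
$o_1,\dots,o_q$. Take consecutive intervals $I_j$ of length $L$. Given
$(\eta_u)$, the added particles make the $j$-th jump during $I_j$ for each $j$,
and no other jump, with probability at least
\[
e^{-\Delta q^2ML}\prod_jp(0,z)\int_{I_j}1_{\eta_u(x_j)=0}\,du .
\]
For large $L$, Corollary~\ref{c:esc} shows that all the integrals exceed $1$ with
$\hat P_t$-probability at least $1/2$. This is a contradiction.

\medskip\noindent{\bf Step 2.} Fix $o$ with $\la_o>\la$. By
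Lemma~\ref{l:fin}(i), applied to both patterns, $\A_o$ is avoided during a given
interval of length $L$ with $\hat P_t$-probability at most $Ce^{-cL}$.

For large $M$, the law of large numbers provides a site $y_M$ with
$\ell(y_M)\le-cM$ and $p^M(y_M,o)\ge cM^{-d}$. Add a particle at $y_M$ at time
$s\le t-2M^2$, and condition its walk to be at $o$ after $M$ steps. By
Corollary~\ref{c:esc} and the preceding bound, with probability at least $1/2$
it completes these steps before $s+M^2$, and $\eta$ visits $\A_o$ in every
subinterval of $[s,s+2M^2]$ of length $\sqrt M$. Independently,
$\mathsf e_{M+1}>\Delta\sqrt M$ with probability $e^{-\Delta\sqrt M}$. The
particle then stays at $o$ long enough to cause a visit to $\A$. Hence
\begin{equation}\label{subexp}
\alpha_{y_M}\ge cM^{-d}e^{-\Delta\sqrt M}.
\end{equation}

\noindent{\bf Step 3.} Multiply (\ref{Phi}) by $w_j=e^{-\ve|j-\ell(y_M)|}$ and
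sum over $j$. The pair $(x,y)$ receives the weight
$w_{\ell(x)}(\ell(y-x)+O(\ve))$, which is also $w_{\ell(y)}(\ell(y-x)+O(\ve))$.
For a small fixed $\ve>0$, Lemma~\ref{l:rw}(i) gives
\[
\Phi\sum_jw_j\ge\frac{\ell(v)}2\sum_xw_{\ell(x)}(\alpha_x+\alpha_x^*)
-C\sum_xw_{\ell(x)}\e_x\e_x^*\ge c\,\alpha_{y_M}-Ce^{-\ve|\ell(y_M)|}.
\]
By (\ref{subexp}), this is positive for large $M$.
\end{proof}

\subsection{Dimensions $d\le3$}
From (\ref{Phi}), $\Phi\le\sum_{j-R<\ell(x)\le j}\alpha_x^*+Ce^{-\vt j}$. Hence
$\sum_{1\le\ell(x)\le n}\alpha_x^*/\ell(x)\ge(\Phi/2R)\log n$ for large $n$. Let
\[
\Gamma_n=\{x:\ 1\le\ell(x)\le n,\ |x-v\,\ell(x)/\ell(v)|\le K\sqrt{\ell(x)}\}.
\]
After $i$ steps, a walk started in $\S$ has $\ell\ge i\ell(v)/2$, except with
exponentially small probability, and its transverse component has second moment
$O(i)$. Bound $\e_x^*$ by the mean number of visits to $x$ of walks started at
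the sites of $\S$, and use Chebyshev's inequality. This gives
\[
\sum_{1\le\ell(x)\le n,\ x\notin\Gamma_n}\frac{\e_x^*}{\ell(x)}\le C+CK^{-2}\log n .
\]
Fix $K$ so large that $\sum_{\Gamma_n}\alpha_x^*/\ell(x)\ge c\log n$ for large
$n$, and put
\[
W_n=\sum_{x\in\Gamma_n}\frac{\gamma-g_x}{\ell(x)} .
\]
Since $d\le3$, we have $\nu(W_n^2)\le C\sum_{j\le n}j^{(d-1)/2-2}\le C\log n$.

Now $\hat\pi(g_x)=\gamma\,\mathrm{Av}\<A_xk,A_xh\>\le\gamma(1-\alpha_x^*)$, so
$\hat\pi(W_n)\ge c\log n$. By (\ref{cone}) and its starred version, $\hat\pi$
dominates the product of the laws $\theta_{\gamma(1-\e_x)(1-\e_x^*)}$. As $W_n$
is decreasing, Lemma~\ref{l:rw}(ii) gives $\hat\pi((W_n)_+^2)\le C\log^2n$. By
the Paley--Zygmund inequality, the events $G_n=\{W_n\ge c'\log n\}$ satisfy, for
a small $c'>0$,
\[
\liminf_n\hat\pi(G_n)>0,\qquad\nu(G_n)\to0 .
\]

These events depend only on $V=\{\ell\ge1\}$. Since $\sum_V\e_x<\infty$,
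(\ref{empty}) gives $\E_Vh\le C\nu(h)$. By (\ref{fact}),
$\<1_{G_n}k,h\>\le C\nu(1_{G_n}k)\nu(h)$, and so $\hat\pi(G_n)\le C\mu(G_n)$. Thus
$\mu$ is not absolutely continuous.

Let $w\in\D^*$ satisfy $T_t^*w\le w$ for all $t$. Apply (\ref{gap}) to $\E_Nw$,
use $\mu^*(\E_Nw)\ge\nu(w)$, and let $N$ and then $t$ tend to infinity. This
gives $c_\rho\nu(w)\mu\le w\nu$, and therefore $w=0$. In particular there is no
eigenfunction in $\D^*$.

Finally, let $w$ be the density of the absolutely continuous part of $\mu$. It is
the a.s.\ limit of the densities on boxes, so $w\in\D^*$. The measure
$(T_t^*w)\nu$ is absolutely continuous and, by quasi-stationarity, at most
$\mu$. So $T_t^*w\le w$. Hence $w=0$, and $\mu$ is singular.\qed

\section{Donsker--Varadhan functionals: Proof of Theorem~\ref{t:dv}}\label{s:dv}
{\bf Lower bounds.} Let $\ph\in\T$. From any $\eta_0\notin\A$, the process
\[
\frac{\ph(\eta_t)}{\ph(\eta_0)}\exp\Big(-\int_0^t\frac{\LL\ph}\ph(\eta_s)\,ds\Big)1_{\tau>t}
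\]
is a nonnegative local martingale, so its mean is at most $1$. This is the usual
starting point for the formula of \cite{DV}. Jensen's inequality under
$\hat P_t$ gives
$\int_0^t\hat E_t[(\LL\ph/\ph)(\eta_s)]\,ds\ge\log Z(t)-C_\ph$. The function
$\LL\ph/\ph$ is local and of linear growth on $\A^c$, and the marginals are
stochastically smaller than $\nu$. So the measure $\hat\pi\in\M$ of
Section~\ref{s:def} satisfies
\[
\int\frac{\LL\ph}\ph\,d\hat\pi\ge-\la\qquad\text{for all }\ph\in\T .
\]
For (\ref{cw}), take $f=u_N^*$ with $N$ large. The quotient equals $-\la_N$,
which tends to $-\la$.

\medskip\noindent{\bf Upper bounds.} Let $\la'<\la$ and $a=1/(1+|\la'|)$, and put
\[
\ph=a1_{\A^c}+\int_0^\infty e^{\la't}\bar S_t^N1\,dt .
\]
This function is decreasing and has finite mean, so it is bounded and belongs to
$\T$. On $\A^c$ we have $\LL_N\ph\le-1-\la'(\ph-a)\le-\la'\ph$. By
(\ref{bdry2}), the supremum in (\ref{cw}) is at most $-\la'+\ve_N$. This proves
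(\ref{cw}).

Let $\pi\in\M$ have density $f$ on $\La_{N+R}$. By (\ref{bdry}),
\begin{align*}
\int\frac{\LL\ph}\ph\,d\pi
&\le-\la'+\gamma\sum_{x\notin\La_N,\,y\in\La_N}p(x,y)
\int_{\A^c}\nabla_xf\,\frac{\nabla_y\ph}\ph\,d\nu\\
&\le-\la'+\gamma\sup_{x\notin\La_N}(\e_x+\e_x^*)
\sum_{y\in\La_N\setminus\La_{N-R}}\e_y .
\end{align*}
By Lemma~\ref{l:rw}(ii), $\sum_{\La_N}\e_y\le CN$, so the last sum is bounded
along a subsequence. If $d\ge2$, the supremum tends to $0$. Thus the right side
of (\ref{dv}) is at most $-\la$. This proves (\ref{dv}), with the maximum
attained at $\hat\pi$.

\medskip\noindent{\bf Dimension one.} Take $p(0,1)=1$ and $\A=\{\eta(0)\ge1\}$.
The indicator that $[-N,0]$ is empty is an eigenfunction in $\La_N$, so
$\la=\lim\la_N=\gamma>0$. But $\e_x+\e_x^*\ge1$ for all $x$. So $\M$ contains the
Dirac mass at the empty configuration, for which $\int\LL\ph/\ph\,d\pi=0$.
Hence (\ref{dv}) fails.\qed

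\section{Appendix}
\begin{proof}[Proof of Lemma~\ref{l:rw}]
Let $G=\sum_{i\ge0}p^i$. For $o\in\S$,
\[
G(x,o)/G(o,o)\le\e_x\le\sum_{o'\in\S}G(x,o').
\]
We have $\sum_xG(x,o)e^{\vt\ell(x-o)}\le\sum_i\omega^i$. This gives (i), because
$\max_i|\ell_i(x)|\ge c|x|$. The sum of $G(x,o)$ over a level set of $\ell$ is a
value of the Green function of a one-dimensional walk with drift, which gives
(ii).

Let $\hat p$ be the characteristic function of $p(0,\cdot)$. On $[-\pi,\pi]^d$,
the real part of $1-\hat p(\xi)$ is of order $|\xi|^2$, and the imaginary part is
$-v\cdot\xi+O(|\xi|^3)$. So $|1-\hat p(\xi)|\asymp|v\cdot\xi|+|\xi|^2$. Let
$\xi_\perp$ be the component of $\xi$ orthogonal to $v$. For small $\xi_\perp$,
integration in the direction of $v$ gives the order $\log(1/|\xi_\perp|)$ for
$|1-\hat p|^{-1}$, and the order $|\xi_\perp|^{-2}$ for $|1-\hat p|^{-2}$.

So $1/(1-\hat p)$ is integrable when $d\ge2$. Its Fourier coefficients are the
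$G(0,x)$, by dominated convergence and the bound $|1-z\hat p|\ge z|1-\hat p|$ for
$0<z<1$. The Riemann--Lebesgue lemma gives (iii). By Plancherel's theorem,
$G(0,\cdot)$ is square summable exactly when $|\xi_\perp|^{-2}$ is integrable
near $0$ in $\R^{d-1}$, that is, when $d\ge4$. For $d=1$, the walk spends at least
$cn$ steps in $[-n,n]$, so $G(0,\cdot)$ is not square summable.
\end{proof}

\begin{proof}[Proof of (\ref{hardy})]
Fix all coordinates but $x$, and put $m(i)=\theta(i)k(i)$. Since $\gamma<\sup g$
and $k$ is decreasing, $m(j)\le Cq^{2(j-i)}m(i)$ for $i\le j$, with a fixed
$q<1$. Hence
\[
\sqrt{m(j)}\,|\psi(j)-\psi(0)|\le C\sum_{i=1}^jq^{j-i}\sqrt{m(i)}\,|\psi(i)-\psi(i-1)|,
\]
and Young's inequality gives the first bound. For $k=1$ it is a Poincar\'e
inequality for $\theta$, because $\theta(i)\le\gamma\theta(i-1)$. The second bound
follows by tensorization.
\end{proof}

\begin{thebibliography}{99}
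\bibitem{An} E.~D. Andjel, Invariant measures for the zero range process,
{\em Ann. Probab.} 10 (1982), 525--547.
\bibitem{A} A. Asselah, On the Dirichlet problem for asymmetric zero-range
process on increasing domains, arXiv:math/0309181.
\bibitem{AC} A. Asselah and F. Castell, Existence of quasi-stationary measures
for asymmetric attractive particle systems on $\Z^d$,
{\em Ann. Appl. Probab.} 13 (2003); arXiv:math/0202302.
\bibitem{AD} A. Asselah and P. Dai Pra, Hitting times for special patterns in
the symmetric exclusion process on $\Z^d$, {\em Ann. Probab.} 32 (2004);
arXiv:math/0309182.
\bibitem{AF1} A. Asselah and P.~A. Ferrari, Regularity of quasi-stationary
measures for simple exclusion in dimension $d\ge5$, {\em Ann. Probab.} 30
(2002); arXiv:math/0109189.
\bibitem{AF2} A. Asselah and P.~A. Ferrari, Hitting times for independent random
walks on $\Z^d$, {\em Ann. Probab.} 34 (2006); arXiv:math/0403351.
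\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan, On a variational formula for
the principal eigenvalue for operators with maximum principle,
{\em Proc. Nat. Acad. Sci. USA} 72 (1975), 780--783.
\bibitem{GL} S. Gou\"ezel and C. Liverani, Banach spaces adapted to Anosov
systems, {\em Ergodic Theory Dynam. Systems} 26 (2006), 189--217.
\bibitem{JLQY} E. Janvresse, C. Landim, J. Quastel and H.-T. Yau, Relaxation to
equilibrium of conservative dynamics I: Zero-range processes,
{\em Ann. Probab.} 27 (1999), 325--360.
\bibitem{S} S. Sethuraman, On extremal measures for conservative particle
systems, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 37 (2001), 139--154.
\end{thebibliography}
\end{document}
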